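\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\uh}{\mathfrak{U}}
\newcommand{\mf}{\mathfrak{M}}
\newcommand{\nf}{\mathfrak{N}}
\newcommand{\al}{\alpha}
\newcommand{\tht}{\theta}
\newcommand{\lmd}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Sb}{\overline{\Sigma}}

\begin{document}

\title[Chaos for General Anisotropic Potentials]{Chaos and Collision-Free Periodic Solutions for General Planar Anisotropic Kepler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar motion in a positive potential $\uh(\tht)/r^\al$ with $0<\al<2$. Suppose $\uh$ is $C^3$ and has finitely many critical points, as every non-constant analytic function does. We prove that, for all but countably many $\al$, every negative energy level contains a horseshoe that stays away from collision. For each fixed $\al$, the Newtonian one included, the same holds for an open and dense set of $\uh$. These weak force systems therefore have infinitely many collision-free periodic solutions of any prescribed negative energy or minimal period. No symmetry, pinching or spiraling is assumed. The proof combines a non-degeneracy property of the zero energy solutions with an entropy theorem for area preserving maps with cuts.
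\end{abstract}

\maketitle

\section{Introduction}

A central question about Lagrangian systems with a weak singularity is whether they have periodic solutions that avoid it, see \cite{BR89}, \cite{AZ93} and \cite{Tn93}. We consider this question for
\begin{equation}\label{eq:main}
\ddot x=\nabla U(x),\qquad U(x)=\frac{\uh(\tht)}{r^\al},\qquad x=(r\cos\tht,r\sin\tht)\in\rr^2\setminus\{0\},
\end{equation}
where $0<\al<2$ and $\uh\in C^3(\mathbb S^1,(0,+\infty))$. The energy is $H=\frac12|\dot x|^2-U(x)$. By homogeneity, all negative energy levels carry the same flow up to scaling. The choice $U=(\mu x_1^2+x_2^2)^{-1/2}$ gives Gutzwiller's anisotropic Kepler problem \cite{Gz73}.

Collisions have finite action, and when $\uh$ is not constant they cannot in general be regularized \cite{Dv78b}. So a variational construction may produce only collision solutions. Hu and Yu \cite{HY} computed the Morse indices of the zero energy solutions of \eqref{eq:main}, with a view to excluding this. We show that a non-degeneracy property of the same solutions forces collision-free chaos at negative energy.

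\begin{defi}
The pair $(\uh,\al)$ is \textbf{chaotic} if $\{H=-1\}$ contains a horseshoe, that is, a compact invariant hyperbolic set on which the flow is a suspension of a transitive subshift of finite type with positive entropy.
\end{defi}

Being compact, a horseshoe keeps a positive distance from $x=0$. If $\uh$ is constant, the system is integrable and has no horseshoe. Our main result is a converse.

\begin{thm}\label{thm:alpha}
Suppose $\uh$ has finitely many critical points; for instance, let it be any positive non-constant real analytic function. Then $(\uh,\al)$ is chaotic for all $\al\in(0,2)$ outside a relatively closed, at most countable set.
\end{thm}

\begin{thm}\label{thm:generic}
For every $\al\in(0,2)$ and $s\in\{3,4,\dots,\infty\}$, the functions $\uh$ for which $(\uh,\al)$ is chaotic form an open and dense subset of $C^s(\mathbb S^1,(0,+\infty))$.
\end{thm}

\begin{cor}\label{cor:periodic}
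For all these chaotic pairs:
\begin{enumerate}
\item[(a).] on each negative energy level, the number of hyperbolic collision-free periodic solutions of period at most $T$ grows at least exponentially in $T$;
\item[(b).] for each $T>0$ there are infinitely many geometrically distinct collision-free solutions of minimal period $T$;
\item[(c).] if $\uh$ is analytic, every real analytic first integral on a negative energy level is constant.
\end{enumerate}
\end{cor}

Both theorems come from one criterion. The zero energy solutions correspond to the orbits on the collision manifold. Finitely many of these leave an equilibrium along the eigenvector of the larger eigenvalue. We call $(\uh,\al)$ \textbf{non-degenerate} if none of them arrives at an equilibrium along the eigenvector of the smaller eigenvalue, and if $\uh_{\tht\tht}/\uh$ avoids finitely many explicit values at the maxima of $\uh$. See Definition \ref{def:nd}.

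\begin{thm}\label{thm:criterion}
If $\uh$ has finitely many critical points and $(\uh,\al)$ is non-degenerate, then $(\uh,\al)$ is chaotic.
\end{thm}

To compare with earlier work, set as in \cite{HY}
\[
\Delta(\tht)=\frac{(2-\al)^2}{2}\uh(\tht)+4\uh_{\tht\tht}(\tht).
\]
Near a critical point with $\Delta<0$, the orbits on the collision manifold spiral, and the solutions asymptotic to it have infinite Morse index.

\begin{rem}
\begin{enumerate}
\item The symbolic dynamics of Gutzwiller \cite{Gz77} and Devaney \cite{Dv78} (see also \cite{CL}) uses the symmetries of Gutzwiller's potential and the spiraling condition $\mu>9/8$. Shibayama's non-integrability criterion \cite{Sh} for general $\uh$ also requires spiraling. No spiraling occurs when $\uh$ is $C^2$ close to a constant. Differential Galois theory \cite{MR} excludes meromorphic integrals for many homogeneous potentials, but it does not give real periodic solutions.
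\item To our knowledge, the variational existence results for collision-free periodic solutions need the singularity to be asymptotically radial \cite{Tn93}, or need symmetry or pinching conditions \cite{AZ93}, or need $\al$ to exceed a threshold depending on $\uh$ (\cite{BTV}, \cite{BCT}). The recent exclusion of collisions by Morse index in \cite{Me} and \cite{HPW} concerns the $N$-body problem in dimension at least three.
\item We do not know whether a non-constant smooth $\uh$ can fail to be chaotic at a degenerate exponent. Our proof does not apply there. The threshold exponents of \cite{BTV}, at which a minimal parabolic solution joins two non-degenerate minima of $\uh$, are degenerate in our sense.
\end{enumerate}
\end{rem}

The horseshoe is obtained by a global argument. The rays through the maxima of $\uh$ define a section consisting of discs. The return map preserves a finite area and is undefined along the curves of collision orbits. Non-degeneracy implies that an arc cut by such a curve acquires ends on the boundary of the section, and that these ends stay in one part of the boundary forever. Backward iteration uses a disjoint part. Theorem \ref{thm:abstract} states that every map with these properties has positive entropy.

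Combining recurrence with the Jordan curve theorem goes back to Poincar\'e and Birkhoff, and it is the basis of the theorems of Pixton \cite{Pi} and Oliveira \cite{Ol} on homoclinic points. Stable curves that separate a disc are central in \cite{CP}. Our last step is a covering argument for paths, of the kind used in \cite{KY}. We have no hyperbolic periodic point to start from, and our map is not a homeomorphism of a surface, so neither \cite{Ol} nor the criteria of \cite{LT} apply.

Section \ref{sec:mcgehee} defines non-degeneracy and shows that it rarely fails. Section \ref{sec:asymptotic} follows the orbits that pass near collision. Section \ref{sec:entropy} proves the entropy theorem and the main results, and Section \ref{sec:application} gives applications. The appendix states the results we quote from plane topology and ergodic theory.

\section{McGehee coordinates and non-degenerate zero energy solutions}\label{sec:mcgehee}

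In this section and the next, $\uh$ has finitely many critical points. Put $k=1-\al/2$. We use McGehee's variables \cite{Mg} $v=r^{\al/2}\dot r$, $u=r^{1+\al/2}\dot\tht$, and the time $\tau$ with $dt=r^{1+\al/2}d\tau$. On $\{H=-1\}$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:mcgehee}
\tht'=u,\qquad u'=-kuv+\uh_\tht(\tht),\qquad v'=ku^2-\al z,
\end{equation}
where
\[
z:=r^\al=\uh(\tht)-\tfrac12(u^2+v^2),\qquad z'=\al vz.
\]
This is a $C^2$ flow on the compact solid torus $\nf=\{z\ge0\}$. The interior of $\nf$ is the energy level. Its boundary $\mf$ is the collision manifold, whose orbits are the projections of the zero energy solutions. The involution $\varrho(\tht,u,v)=(\tht,-u,-v)$ reverses the flow.

A critical point $\tht_0$ of $\uh$ gives two equilibria $P^\pm=(\tht_0,0,\pm v_0)$, where $v_0=\sqrt{2\uh(\tht_0)}$. The homothetic orbit
\[
\Gamma:\quad \tht=\tht_0,\quad u=0,\quad v=-v_0\tanh(\al v_0\tau/2)
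\]
runs from $P^+$ to $P^-$. At $P=P^\pm$, the eigenvalues tangent to $\mf$ are
\[
\lmd_\pm(P)=\tfrac12\big(-kv(P)\pm\sqrt{\Delta(\tht_0)}\big),\qquad \lmd_+\lmd_-=-\uh_{\tht\tht}(\tht_0).
\]
Near $\tht_0$ we write $\vp=\tht-\tht_0$, $w=u/\vp$ and $q(\vp)=\uh_\tht(\tht_0+\vp)/\vp$. Then
\begin{equation}\label{eq:riccati}
\vp'=w\vp,\qquad w'=-w^2-kvw+q(\vp).
\end{equation}
When an orbit crosses $\vp=0$, the variable $w$ passes from $-\infty$ to $+\infty$. A side of $\tht_0$ is \emph{uphill} if $q>0$ there, and \emph{downhill} if $q<0$. On an uphill side $w$ can cross zero only upward, and on a downhill side only downward.

Suppose $\Delta(\tht_0)>0$. If a non-constant orbit in $\mf$ tends to $P^\pm$ in either time direction, then \eqref{eq:riccati} shows that $w$ tends to $\lmd_+$ or $\lmd_-$.

\begin{defi}
A non-constant orbit in $\mf$ is \textbf{outgoing} if, as $\tau\to-\infty$, it tends to an equilibrium with $\Delta>0$ and $w\to\lmd_+$. It is \textbf{incoming} if, as $\tau\to+\infty$, it tends to an equilibrium with $\Delta>0$ and $w\to\lmd_-$.
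\end{defi}

The involution $\varrho$ exchanges the two kinds.

\begin{lem}\label{lem:branches}
Let a non-constant orbit in $\mf$ tend to an equilibrium $P$ with $\Delta>0$ and $w\to\lmd_+(P)$.
\begin{enumerate}
\item[(a).] If this happens as $\tau\to-\infty$, then $w>0$ near $-\infty$, and either $P=P^-$ or the orbit is on an uphill side. There is at most one such orbit on each side of $P$.
\item[(b).] If it happens as $\tau\to+\infty$, then $P=P^+$, $\uh_{\tht\tht}(\tht_0)\le0$, the orbit is on a downhill side, and $w<0$ near $+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lmd_+\ne0$, the signs follow from $\vp'=w\vp$ and the formula for $\lmd_\pm$. The orbit in (a) is then a branch of the strong unstable curve.

If $\lmd_+=0$, then $P=P^+$ and $w'=-(kv+w)w+q$, where $kv+w$ is bounded below by a positive constant. In (a), variation of constants from $-\infty$ shows that $w$ has the sign of $q$. This sign is positive because $\vp\to0$. The orbit lies in every local center manifold, which gives uniqueness. In (b) we need $\int^{+\infty}w\,d\tau=-\infty$. If $q>0$, the negative part of $w$ decays exponentially. Hence $q<0$, and $w$ is eventually negative.
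\end{proof}

\begin{defi}\label{def:nd}
The pair $(\uh,\al)$ is \textbf{non-degenerate} if
\begin{enumerate}
\item[(N1).] no orbit is both outgoing and incoming;
\item[(N2).] at each critical point with $\uh_{\tht\tht}<0$, either $\Delta<0$, or $\Delta>0$ and $(kv_0-\sqrt\Delta)/(\al v_0)$ is not an integer.
\end{enumerate}
\end{defi}

\begin{rem}
For $\al\ge2/3$, condition (N2) only says $\Delta\neq0$. For a parabolic solution between non-degenerate critical points, (N1) has a meaning in the index theory of \cite[Sections 3 and 4]{HY}. Such a solution violates (N1) exactly when the Lagrangian plane built there from time translation and scaling is both the stable and the unstable space of the linearized system.
\end{rem}

Condition (N2) concerns the linearized equation along $\Gamma$,
\begin{equation}\label{eq:linear}
\vp''+kv\vp'=\uh_{\tht\tht}(\tht_0)\vp.
\end{equation}
When $\Delta>0$, it has a solution $\vp_*$, unique up to a factor, with $\vp_*'/\vp_*\to\lmd_+(P^+)$ as $\tau\to-\infty$.

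\begin{lem}\label{lem:weak}
Assume (N2) and $\uh_{\tht\tht}(\tht_0)<0<\Delta(\tht_0)$. Then $\vp_*'/\vp_*\to\lmd_+(P^-)$ as $\tau\to+\infty$. The zero set of $\vp_*$ is finite, non-empty, and disjoint from its image under $\tau\mapsto-\tau$.
\end{lem}

\begin{proof}
Put $s=\al v_0\tau/2$, $l=k/\al$ and $\nu=\sqrt\Delta/(\al v_0)$. The substitution $\vp=(\cosh s)^{l}\xi$ turns \eqref{eq:linear} into
\[
-\xi_{ss}-\frac{l(l+1)}{\cosh^2s}\,\xi=-\nu^2\xi,
\]
and $\vp_*$ corresponds to the solution that decays at $-\infty$. This equation has a non-zero solution decaying at both ends only if $l-\nu$ is a non-negative integer \cite[\S23]{LL}, which (N2) excludes. So $\xi$ grows like $e^{\nu s}$ at $+\infty$. This gives the limit and the finiteness of the zero set. Moreover $\vp_*(\tau)$ and $\vp_*(-\tau)$ are independent solutions, so they have no common zero. Finally $\vp_*'/\vp_*$ starts negative, ends positive, and cannot cross zero upward. Hence it passes through infinity.
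\end{proof}

\begin{prop}\label{prop:rare}
\begin{enumerate}
\item[(a).] For fixed $\uh$, the pair $(\uh,\al)$ is degenerate for at most countably many $\al$.
\item[(b).] For fixed $\al$, the smooth Morse functions $\uh$ with $(\uh,\al)$ non-degenerate are dense in $C^s(\mathbb S^1,(0,+\infty))$, $3\le s\le\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
If (N2) fails, then at some maximum $\uh_{\tht\tht}/\uh$ equals $-(2-\al)^2/8$, or $-j\al(2-\al-j\al)/2$ for an integer $0<j<k/\al$. For fixed $\uh$ this involves countably many $\al$. For fixed $\al$ it involves finitely many values of $\uh_{\tht\tht}/\uh$. It remains to treat (N1).

On $\mf$ write $(u,v)=\sqrt{2\uh}\,(\cos\psi,\sin\psi)$ and $W=\frac12\log\uh$. After a change of time, the vector field is
\[
X:\qquad \tht'=\cos\psi,\qquad \psi'=k\cos\psi-W_\tht\sin\psi.
\]
Call an orbit violating (N1) a \emph{connection}. Suppose a one-parameter family of such fields has connections for uncountably many parameters. The metric space $\rr\times C([-\infty,+\infty],\mf)$ is separable. So there are connections $\gamma_n$ converging uniformly to a connection $\gamma_0$, whose parameters converge to that of $\gamma_0$ and differ from it. We exclude this for two families.

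(a). The parameter is $k$, and the family is rotated in the sense of Duff \cite{Du}. Assume $k_n>k_0$; the other case follows by reversing the inequalities. In a fixed neighborhood of the initial equilibrium, $w$ stays positive along the initial part of $\gamma_n$. This is clear on an uphill side. Near $P^-$ it holds because a level $w=c$ with $\max(\lmd_-,0)<c<\lmd_+$ is crossed only upward. So these initial parts are graphs $\psi_n(\tht)$ over a common one-sided neighborhood of $\tht_0$, and
\[
d\psi_n/d\tht=k_n-W_\tht\tan\psi_n.
\]

We claim that $D=\psi_n-\psi_0$ has the sign of $\vp$. On an uphill side, $dD/d\tht>0$ wherever $D\vp\le0$. So $D\vp\le0$ at one point would make $|D|$ increase as $\vp\to0$, whereas $D\to0$. On a downhill side the equilibrium is $P^-$, and the graph has slope $k/2+\sqrt{k^2/4+W_{\tht\tht}}$ there. This increases with $k$, so the claim holds near $\tht_0$. It persists because $dD/d\tht>0$ wherever $D=0$. By reversibility, the claim also holds at the final equilibrium.

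Along $\gamma_0$ we have $\det(X,\tht'\partial_\psi)=(\tht')^2$. So $\tht'\partial_\psi$, where it is non-zero, points to one fixed side of $\gamma_0$, which we call positive. Now $\vp$ has the sign of $\tht'$ at the beginning and the opposite sign at the end. Thus $\gamma_n$ starts on the positive side and ends on the negative side. On the compact middle part, let $y$ be the signed distance from $\gamma_n$ to $\gamma_0$. Since $X_n-X_0=(k_n-k_0)\tht'\partial_\psi$, we have $y'\ge-\mathrm{const}\cdot|y|$. So $y$ stays positive, a contradiction.

(b). Start from a smooth Morse function $\uh$ satisfying (N2), and replace $W$ by $W+t\chi$ with $t$ small. Here $\chi\ge0$ is smooth, vanishes near the critical points, and is positive at distance more than $\delta$ from them. The critical points and (N2) are unaffected.

Since $v$ increases on $\mf$, a connection either joins different critical points or passes through $\sin\psi=0$, where $|\tht'|=1$. As $\tht''$ is bounded, its range in $\tht$ has length bounded below. We choose $\delta$ so small that every connection meets $\{\chi>0\}$.

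Near the equilibria the field does not depend on $t$. By Lemma \ref{lem:branches}(a), the curves $\gamma_n$ and $\gamma_0$ therefore coincide near both ends. Let $Y$ be the $t$-derivative of the solution through a fixed point near the beginning of $\gamma_0$. It follows that $\det(X,Y)=0$ near both ends. Let $\rho>0$ solve
\[
\rho'=-\rho\operatorname{div}X=\rho(k\sin\psi+W_\tht\cos\psi)
\]
along $\gamma_0$, where $W$ now corresponds to the parameter of $\gamma_0$. Then
\[
\big(\rho\det(X,Y)\big)'=-\rho\sin\psi\,(\chi\circ\tht)',\qquad (\rho\sin\psi)'=k\rho.
\]
Integration by parts gives $0=k\int\rho\,\chi(\tht)>0$, which is absurd. So (N1) holds for all but countably many small $t$.
\end{proof}

\section{Asymptotic analysis of the orbits passing near collision}\label{sec:asymptotic}

Throughout this section $(\uh,\al)$ is non-degenerate. Each local maximum $\tht_0$ of $\uh$ gives two open half-discs
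\[
\{\tht=\tht_0,\ z>0,\ \pm u>0\}.
\]
Let $\Sigma$ be the union of all these half-discs, and $\Sb$ the disjoint union of their closures. The boundary of each consists of a semicircle in $\mf$, the diameter $\Gamma$, and the corners $P^\pm$. We identify a subset of $\nf$ with its preimage in $\Sb$.

The flow is transverse to $\Sigma$. Let $C\subset\Sigma$ be the set of points that never return to $\Sigma$ in forward time, and let $E=\varrho(C)$. The first return map
\[
f:\Sigma\setminus C\to\Sigma\setminus E
\]
is a $C^2$ diffeomorphism between open sets. It preserves the area $\mu=|dr\wedge d\dot r|$. The total area is finite, because $r$ is bounded, $|\dot r|\le\mathrm{const}\cdot r^{-\al/2}$ and $\al<2$.

We first identify $C$ with the collision orbits, and hence $E$ with the ejection orbits.

\begin{lem}\label{lem:sector}
Consider a non-homothetic interior orbit between two consecutive maxima of $\uh$, and let $\tht_m$ be the local minimum between them. If $(\tht-\tht_m)u\ge0$ at some time, then $\tht$ moves monotonically until the orbit meets $\Sigma$. If the forward orbit never meets $\Sigma$, it tends to some $P^-$ from an uphill side.
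\end{lem}

\begin{proof}
The angular momentum $r^ku$ satisfies $(r^ku)'=r^k\uh_\tht$. Between the two maxima, $(\tht-\tht_m)\uh_\tht\ge0$, with finitely many zeros. In the first case the angular momentum thus becomes non-zero and its modulus does not decrease. Since $r$ is bounded, $|u|$ stays away from zero until a maximum is reached.

In the second case $(\tht-\tht_m)u<0$ forever, so $\tht$ moves toward $\tht_m$ and has a limit $\tht_0$. Invariance of the limit set gives $u\to0$ and $\uh_\tht(\tht_0)=0$, and the side is uphill. Then $v'=-\frac\al2(v_0^2-v^2)+o(1)$, so $v\to\pm v_0$ and $z\to0$. As $z'=\al vz$, the limit of $v$ is $-v_0$.
\end{proof}

Fix an uphill side of $\tht_0$, and use $(\vp,u,z)$ as coordinates near $P^-$. Choose $A$ so large that $w'\le-w^2/2$ for $w\le-A$. For small $\varepsilon$ consider the block
\[
\mathcal B=\{0<|\vp|\le\varepsilon,\ 0\le z\le\varepsilon,\ -A\le w\le0\}
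\]
on this side. In $\mathcal B$ neither $|\vp|$ nor $z$ increases. Orbits leave it only through the faces $w=0$ and $w=-A$, which they cross transversally outward.

\begin{lem}\label{lem:block}
The interior orbits tending to $P^-$ from this side are parametrized by a piecewise $C^1$ open arc in $\mathcal B$, whose forward orbit stays in $\mathcal B$. One end of the arc tends to a point of an incoming orbit, and the other to a point of $\Gamma$.
\end{lem}

\begin{proof}
For fixed $(\vp,z)$, the values of $w$ leading to the two exit faces form disjoint non-empty open subsets of $[-A,0]$. So for some $w$ the orbit stays in $\mathcal B$, and it then tends to $P^-$. The only positive eigenvalue at $P^-$ is $\lmd_+$. Hence all such orbits lie in a local center-stable manifold, which is a $C^1$ graph over $(\vp,z)$. The points staying in $\mathcal B$ thus form exactly the corresponding part of this graph.

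An orbit tending to $P^-$ from this side eventually stays in $\mathcal B$, since $w\ge0$ drives it away and $w\le-A$ makes it cross $\vp=0$. Followed backward inside $\mathcal B$, an interior one meets the arc $\{\max(|\vp|,z)=\varepsilon,\ z>0\}$ of the graph exactly once. The ends of this arc are $z\to0$ and $\vp\to0$. At the first end the limit orbit has $w\le0$, so $w\to\lmd_-$ and the orbit is incoming.
\end{proof}

\begin{defi}
Let $B^+\subset\partial\Sigma$ consist of the points of $\Sb$ on outgoing orbits, together with the following points for each maximum $\tht_0$:
\begin{enumerate}
\item[(i).] the corner $P^+$, if $\Delta(\tht_0)<0$;
\item[(ii).] the points of $\Gamma$ where $\vp_*=0$, if $\uh_{\tht\tht}(\tht_0)<0<\Delta(\tht_0)$;
\item[(iii).] the corner $P^-$, if $\uh_{\tht\tht}(\tht_0)=0$.
\end{enumerate}
Let $B^-=\varrho(B^+)$.
\end{defi}

Every orbit in $\mf$ tends to an equilibrium, because $v'=ku^2$ there. Each of the finitely many outgoing orbits therefore meets $\Sb$ in a finite set, or in a sequence tending to a corner of type (i). So $B^\pm$ are compact and countable. By (N1) and Lemma \ref{lem:weak},
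\begin{equation}\label{eq:disjoint}
B^+\cap B^-=\emptyset.
\end{equation}

In the rest of the section we pass to subsequences freely. A point with $\vp=0$ and $u\ne0$ is regarded as having $w=+\infty$.

\begin{lem}\label{lem:exit}
Let interior points $\zeta_n$ tend to $P^-$, where $\Delta>0$. Suppose that $\liminf w(\zeta_n)>\max(\lmd_-,0)$, or that the $\zeta_n$ lie on an uphill side and $w(\zeta_n)\ge0$. Then, before meeting $\Sigma$ again, their forward orbits pass through points converging to a point of an outgoing orbit of $P^-$ close to $P^-$.
\end{lem}

\begin{proof}
In the first case choose $c$ with $\max(\lmd_-,0)<c<\lmd_+$ and $c<\liminf w(\zeta_n)$. In a small fixed neighborhood of $P^-$, the inequality $w\ge c$ persists, $z$ decreases, and $|\vp|$ grows exponentially. The orbits leave this neighborhood after times tending to infinity. A limit of the exit points lies in $\mf$, and its backward orbit stays in the neighborhood with $w\ge c$. That orbit tends to $P^-$ with $w\to\lmd_+$, so it is outgoing.

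In the second case take $c=kv_0/2$, so that $\lmd_-\le0<c<\lmd_+$. While $0\le w\le c$, we have $w'\ge\frac c2w+q$ with $q>0$. Hence $w$ reaches $c$, and $\int w\,d\tau\le2$ until it does. During this time $|\vp|$ grows by a bounded factor, which reduces the claim to the first case.
\end{proof}

\begin{lem}\label{lem:follow}
Let interior points $\zeta_n$ tend to a point $\zeta\notin\Sb$ of an outgoing orbit. Then their forward orbits meet $\Sigma$ for large $n$, and the first intersections tend to $B^+$.
\end{lem}

\begin{proof}
If the forward orbit of $\zeta$ meets $\Sb$, it does so transversally at a point of $B^+$, and we are done. Otherwise its limit is not a focus, since foci occur only at maxima. So $\Delta>0$ there by (N2), and $w\to\lmd_+$ by (N1). By Lemma \ref{lem:branches}(b), the orbits of $\zeta_n$ pass through points tending to $P^+$ on a downhill side, with $w<0$ and $w\to\lmd_+(P^+)$.

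From then on $w$ stays negative and $|\vp|$ decreases, until $\vp=0$. For each small $\delta$, the strip $|w-\lmd_+|\le\delta$ is forward invariant in some neighborhood of $P^+$. Therefore the orbits leave $P^+$ along $\Gamma$, and along $\Gamma$ their variables $w$ converge to $\vp_*'/\vp_*$.

If $\uh_{\tht\tht}(\tht_0)<0$, the first intersections with $\Sigma$ tend to the first zero of $\vp_*$, which is in $B^+$.

If $\uh_{\tht\tht}(\tht_0)=0$, then $\vp_*$ is constant. So the orbits reach points tending to $P^-$ with $w<0$, without crossing $\vp=0$. There \eqref{eq:riccati} gives $w'\le-w^2$, while $|\vp|$ and $z$ decrease. As long as $w\ge-1$ we have $|u|\le|\vp|$, and afterwards $w$ reaches $-\infty$ within one unit of time. Thus the orbits cross $\vp=0$ at points tending to $P^-$. If $\tht_0$ is a maximum, we are done by (iii).

Otherwise the other side of $\tht_0$ is uphill. By Lemma \ref{lem:exit} the orbits approach a new outgoing orbit on that side, and we repeat the argument. By Lemma \ref{lem:sector}, $\tht$ is now monotone until $\Sigma$ is reached. Each repetition therefore passes a new critical point, and the process stops.
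\end{proof}

\begin{prop}\label{prop:section}
\begin{enumerate}
\item[(a).] The set $E$ has zero area. It is a non-empty finite union of disjoint open arcs, each of which converges to points of $B^+$ at both ends.
\item[(b).] If $x_n\in\Sigma\setminus C$ converges to a point of $C\cup B^+$, then $f(x_n)$ tends to $B^+$.
\end{enumerate}
The same statements hold with $(E,C,B^+,f)$ replaced by $(C,E,B^-,f^{-1})$.
\end{prop}

\begin{proof}
(a). Apply $\varrho$ to the arcs of Lemma \ref{lem:block}, one for each uphill side. On the resulting arcs $w>0$. By Lemma \ref{lem:sector} they flow to $\Sigma$, and $E$ is their image under the first hitting map, which is $C^1$ and injective on them. At one end Lemma \ref{lem:follow} applies directly. At the other end the orbits follow $\Gamma$ with $w>0$, and Lemmas \ref{lem:exit} and \ref{lem:follow} apply. So the limit set of each end is a connected subset of the countable set $B^+$, hence a point.

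(b). Let $x=\lim x_n$. Suppose $x\in C$. The orbits of $x_n$ enter a block $\mathcal B$ and leave it at points tending to $P^-$. If they leave through $w=0$, the second case of Lemma \ref{lem:exit} applies. If they leave through $w=-A$, they cross $\vp=0$ within a bounded time, and the first case applies. This crossing is not in $\Sigma$, since $\tht_0$ has an uphill side. Lemma \ref{lem:follow} finishes both cases.

If $x$ lies on an outgoing orbit, flow forward slightly and use Lemma \ref{lem:follow}. If $x$ is of type (i), the linearized flow at $P^+$ rotates $(\vp,u)$. The next crossing then occurs within a bounded time, and it tends to $P^+$. If $x$ is of type (ii), then $f(x_n)$ tends to the next zero of $\vp_*$ when there is one. After the last zero, Lemma \ref{lem:weak} shows that the orbits reach points tending to $P^-$ with $w\to\lmd_+(P^-)$. Then Lemmas \ref{lem:exit} and \ref{lem:follow} apply. They also apply to type (iii), where $w=+\infty$.

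The last assertion follows by applying $\varrho$.
\end{proof}

\section{From recurrence to positive entropy}\label{sec:entropy}

Until the proofs of the main results, $\Sb$ is any finite disjoint union of closed discs, with interior $\Sigma$, and $B^+,B^-\subset\partial\Sigma$ are disjoint compact sets. We are given a finite Borel measure $\mu$ on $\Sigma$ that is positive on non-empty open sets.

A \emph{$(\pm)$-line} is the image of an injective continuous map $(0,1)\to\Sigma$ that converges to points of $B^\pm$ at both ends. The two limits may coincide. Such a line is closed in $\Sigma$ and divides its disc into two sides.

\begin{thm}\label{thm:abstract}
Let $C$ be a non-empty finite union of disjoint $(-)$-lines and $E$ a non-empty finite union of disjoint $(+)$-lines, with $\mu(C\cup E)=0$. Let $f:\Sigma\setminus C\to\Sigma\setminus E$ be a homeomorphism preserving $\mu$. Suppose that
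\begin{enumerate}
\item[(a).] $f(x_n)$ tends to $B^+$ whenever $x_n$ converges to a point of $C\cup B^+$;
\item[(b).] $f^{-1}(x_n)$ tends to $B^-$ whenever $x_n$ converges to a point of $E\cup B^-$.
\end{enumerate}
Then $f$ has positive topological entropy on a compact invariant subset of $\Sigma\setminus(C\cup E)$.
\end{thm}

Images and preimages will always refer to the points where the map is defined. Put $C_n=f^{-n}(C)$ and $E_n=f^n(E)$, and write $C_{<n}=C_0\cup\dots\cup C_{n-1}$, and similarly $E_{<n}$. Then $f^n$ is a homeomorphism from $\Sigma\setminus C_{<n}$ to $\Sigma\setminus E_{<n}$. Almost every point has a full orbit, so Poincar\'e's recurrence theorem applies. By induction,
\begin{equation}\label{eq:trap}
f^n(x_i)\text{ tends to }B^+\text{ whenever $x_i$ converges to a point of }C_{<n}\cup B^+.
\end{equation}
The symmetric statement holds for $f^{-n}$. In particular, if an open arc $\om\subset\Sigma\setminus C_{<n}$ has both endpoints in $C_{<n}\cup B^+$, then $f^n(\om)$ is a $(+)$-line.

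The sets $C_n$ are pairwise disjoint. Each is closed in $\Sigma$, by \eqref{eq:trap} and because the closure of $C$ misses $B^+$. So $C_n$ is a closed one-dimensional submanifold, and its components are $(-)$-lines. We call them \emph{$C$-lines of generation $n$}. The \emph{$E$-lines} are defined in the same way and are $(+)$-lines.

Let $J$ be a compact arc of a $C$-line. A \emph{collar} of $J$ is a one-sided open strip $\operatorname{int}J\times(0,\delta)$ along $J$, taken in a product neighborhood. A thin enough collar misses any given $C_{<n}$, and also any given closed set disjoint from $J$.

A subset of $\Sigma$ is \emph{good} if its closure in $\Sb$ misses $B^-$. Frontiers are taken in $\Sigma$. Let $K$ be the number of components of $\partial\Sigma\setminus B^+$ that meet $B^-$; it is finite by compactness.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a).] Finitely many disjoint $(+)$-lines divide $\Sigma$ into regions of which at most $K$ are not good.
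\item[(b).] If $Z\subset\Sigma\setminus C_{<j}$ is good and closed in $\Sigma$, then $f^j(Z)$ is closed in $\Sigma$.
\item[(c).] If $G$ is open and good, every path in $\Sigma$ from $f^j(G)$ to $E_{<j}$ meets $f^j(\partial G)$.
\item[(d).] Let $\om\subset\Sigma\setminus C_{<n}$ be an open arc with one endpoint $e$ on a $C$-line $L\subset C_{<n}$ and the other in $(C_{<n}\setminus L)\cup B^+$. Let $X_1,X_2\subset\Sigma\setminus(C_{<n}\cup\om)$ be connected sets on the same side of $L$ as $\om$. Suppose their closures meet different components of $L\setminus\{e\}$. Then $f^n(X_1)$ and $f^n(X_2)$ lie on different sides of $f^n(\om)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each component of $\partial\Sigma\setminus B^+$ meets the closure of just one region, which gives (a). If a sequence converges to a point of $E_{<j}$, its image under $f^{-j}$ tends to $B^-$. This gives (b). For (c), pull back the part of the path before its first point in $E_{<j}$. The result starts in $G$ and tends to $B^-$, so it meets $\partial G$.

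For (d), the Schoenflies theorem gives a half-disc at $e$ which $\om$ divides into two quarters. Their images lie on different sides of $f^n(\om)$. Moving close to $L$ joins $X_1$ to one quarter and $X_2$ to the other, within $\Sigma\setminus(C_{<n}\cup\om)$.
\end{proof}

We regard the regions in (a) as the vertices of a forest whose edges are the lines. The first use of recurrence produces a rectangle.

\begin{lem}\label{lem:rectangle}
There is a compact topological rectangle $Q\subset\Sigma$ with two opposite sides $\beta,\beta'$ in $E$-lines, and the other two sides $c,c'$ in distinct $C$-lines $L_0,L_0'$. Its interior lies between $L_0$ and $L_0'$, and $Q\cap L_0=c$.
\end{lem}

\begin{proof}
By Property I of the appendix, an arc that is not contained in one $C$-line has a point outside all the $C_n$. This applies to every $E$-line, since $B^+\cap B^-=\emptyset$. In particular all $E_n$ are non-empty.

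\emph{Claim.} Let $G$ be open with $\partial G\subset C_{<g}\cup E_{<g}$ for some $g$. Suppose that near some point $y\notin\bigcup C_n$, the set $G$ is one side of an $E$-line through $y$. Then $G$ meets infinitely many $C_n$.

Suppose not. Increase $g$, and replace $G$ by the component of $G\setminus C_{<g}$ adjacent to $y$. We may then assume that $G$ is connected and meets no $C_n$. For $j\ge g$, the connected set $f^j(G)$ misses $\partial G$. By recurrence, $f^j(G)\subset G$ for some $j\ge g$. The point $f^j(y)$ is in the closure of $G$ and not in $\partial G$, so it is in $G$. Points near $y$ on the other side of the $E$-line are then mapped into $G\setminus f^j(G)$. This contradicts $\mu(f^j(G))=\mu(G)$ and proves the claim.

Take $2K$ distinct $E$-lines. In a forest, more than half of the non-isolated vertices have degree one or two. So there is a good region $G$ bounded by one or two of these lines. By the claim, infinitely many $C$-lines meet $G$. Since $G$ is good, each of them contains a crosscut of $G$ with both endpoints in $\partial G$.

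If two of these crosscuts join the two boundary lines, we obtain two $C$-lines joined by two disjoint arcs of $E$-lines. Otherwise some crosscut has both ends on one $E$-line, and together with an arc of that line it bounds a Jordan domain. This arc is not contained in a $C$-line, because lines contain no closed curves. By the claim another $C$-line enters the domain, and it must leave through two different points of the arc. Again we obtain two $C$-lines joined by two disjoint arcs of $E$-lines.

Shorten the two arcs until their interiors miss both $C$-lines. They then bound $Q$ together with an arc of each $C$-line.
\end{proof}

Fix $Q$, and fix $g$ with $\partial Q\subset C_{<g}\cup E_{<g}$.

\begin{lem}\label{lem:avoid}
Let $j\ge g$, and let $X\subset\Sigma\setminus C_{<j+g}$ be a connected set whose closure meets $C_{<j}$. Then $f^j(X)\cap Q=\emptyset$.
\end{lem}

\begin{proof}
The connected set $f^j(X)$ misses $\partial Q$, and it accumulates on $B^+$ by \eqref{eq:trap}.
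\end{proof}

A pair $(L,L')$ of distinct $C$-lines meeting $Q$ is \emph{admissible} if $Q$ contains a collar of some arc of $L$ on the side facing $L'$. For such a pair, let $\mathcal A(L,L')$ be the set of injective paths $\pi:[0,1]\to Q$ with $\pi^{-1}(L)=\{0\}$ and $\pi(1)\in L'$. Let $a$ be the generation of $L$. Take any $p$ larger than $g$ and than the generations of $L$ and $L'$. For $\pi\in\mathcal A(L,L')$ and $n\ge p$, put
\[
t_n=\min\{t>0:\pi(t)\in C_{<n}\},\qquad \om_n=\pi((0,t_n)),\qquad \ell_n=f^n(\om_n).
\]
The sequence $t_n$ is positive and non-increasing, and each $\ell_n$ is a $(+)$-line. Lemma \ref{lem:avoid}, applied to $\om_n$ with $j=n-m$, gives
\begin{equation}\label{eq:lines}
\ell_n\cap\ell_m=\emptyset\quad\text{if } m\ge p\text{ and }n\ge m+p.
\end{equation}
The next lemma says that the initial piece of $\pi$ is cut again and again, within times independent of $\pi$.

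\begin{lem}\label{lem:cut}
For every $n_0\ge p$ there is $n_1>n_0$ such that $t_{n_1}<t_{n_0}$ for all $\pi\in\mathcal A(L,L')$.
\end{lem}

\begin{proof}
Put $s=(K^2+1)n_0$ and $I=\{n_0,2n_0,\dots,s\}$. Choose three collars $V_0,V_1,V_2\subset\Sigma\setminus C_{<s}$ of arcs of $L$, on the side facing $L'$. We take $V_0\subset Q$. We take $V_1,V_2$ disjoint from $Q$, based beyond the compact set $L\cap Q$ toward the two ends of $L$. Let $\varepsilon=\min\mu(V_i)$, choose an integer $D>\mu(\Sigma)/\varepsilon$, and set $n_1=(D+1)s$.

Suppose $t_{n_1}=t_{n_0}$ for some $\pi$. With $\om=\om_{n_0}$, we then have $\ell_n=f^n(\om)$ for $n_0\le n\le n_1$. We first find a good region $G$ with $\mu(G)\ge\varepsilon$, bounded by some of the lines $\ell_n$, $n\in I$, and having one of them, $\ell_m$, in its closure.

If the forest of these lines has a good leaf, let $G$ be that leaf. It is a whole side of some $\ell_m$. By Lemma \ref{lem:basic}(d), it contains $f^m(V_1)$ or $f^m(V_2)$.

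Otherwise the forest has at most $K$ leaves, so all degrees are at most $K$. Then at most $K^2$ lines border a region that is not good. Hence some $\ell_m$ has good regions on both sides. Let $G$ be their union with $\ell_m$. Let $Y$ be a thin collar, facing $L'$, of an arc of $L$ whose interior contains $\pi(0)$ and the base of $V_0$. The set $X=V_0\cup Y$ is connected and meets $\om$. We check that $f^m(X)$ misses $\ell_n$ for $n\in I\setminus\{m\}$.
\begin{itemize}
\item If $n<m$, then $f^{m-n}(X)$ misses $Q\supset\om$, by Lemma \ref{lem:avoid}.
\item If $n>m$, then $f^{n-m}(\om)$ misses $Q\supset V_0$, by the same lemma. It is a closed set disjoint from $L$, so it also misses $Y$ if $Y$ is thin enough.
\end{itemize}
Thus $f^m(V_0)\subset G$, and $\mu(G)\ge\varepsilon$ in both cases.

Let $Z$ be the closure of $G$ in $\Sigma$. A $C$-line meeting $Z$ must meet $\partial G$, since $G$ is good. As $\om$ misses $C_{<n_1}$, it follows that $Z$ misses $C_{<Ds}$. Let $j\in\{s,2s,\dots,Ds\}$. By Lemma \ref{lem:basic}(b), the connected set $f^j(Z)$ is closed. Its frontier lies in the lines $\ell_{n+j}$, $n\in I$. By \eqref{eq:lines}, each $\ell_n$ with $n\in I$ is therefore contained in $f^j(Z)$ or disjoint from it.

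If $\ell_n\subset f^j(Z)$, the closed set $f^{j-n}(Z)$ contains $\om$ and hence $\pi(0)$. Then $Z$ meets $C_{a+j-n}\subset C_{<Ds}$, which is false. So $f^j(Z)$ misses all these lines, and it is either contained in $G$ or disjoint from $G$. It cannot be contained in $G$: its measure is at least $\mu(G)$, and it omits a neighborhood of $\ell_m$. Hence $G,f^s(G),\dots,f^{Ds}(G)$ are pairwise disjoint. This contradicts the choice of $D$.
\end{proof}

A \emph{rung} is an arc of a $C$-line that joins $\beta$ to $\beta'$ through the interior of $Q$.

\begin{cor}\label{cor:rungs}
There are rungs of arbitrarily large generation.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:cut} to the admissible pair $(L_0,L_0')$. The compact set $Q\cap(C_{n_0}\cup\dots\cup C_{n_1-1})$ misses $c\cup c'$ and meets every path in $Q$ from $c$ to $c'$. By Property II it contains a continuum joining $\beta$ to $\beta'$. This continuum lies in one $C$-line, so it contains a rung.
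\end{proof}

The second use of recurrence brings every path back to a prescribed part of $Q$.

\begin{lem}\label{lem:return}
Let $(L,L')$ be admissible, and let $\sigma$ be the component of $C$ containing $f^a(L)$. Let $M$ be the closed part of $Q$ between two disjoint rungs. Suppose that $f^b(y)\in\sigma$ for some $b\ge0$ and some interior point $y$ of $M$. Then there is $N$ such that, for every $\pi\in\mathcal A(L,L')$, the set $f^n(\pi([0,1]))$ meets $M$ for some $n$ with $p\le n\le N$.
\end{lem}

\begin{proof}
We may assume $p>b$. Whenever $t_n<t_{n-1}$, the arc $f^{n-1}(\om_n)$ runs from $B^+$ to a point $e_n\in C$. By repeated use of Lemma \ref{lem:cut} and the pigeonhole principle, there is $N_1$ independent of $\pi$ with the following property. Some set $I\subset[2p,N_1]$ consists of $2K+1$ such times, any two at least $2p$ apart, for which these arcs reach the same component of $C$ from the same side.

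The points $e_n$, $n\in I$, are distinct. Indeed, $e_n=e_m$ with $n>m$ would give $f^{n-m}(\pi(t_n))\in Q$, contrary to Lemma \ref{lem:avoid} for $X=\pi((0,t_n])$. By \eqref{eq:lines} and Lemma \ref{lem:basic}(d), of any three lines $\ell_n$, $n\in I$, the one whose point $e_n$ is in the middle separates the other two. So each region borders at most two of the lines. Since there are $2K+1$ lines, some $\ell_m$ has good regions on both sides. Let $G$ be their union with $\ell_m$.

Near $L$, the map $f^a$ sends the side facing $L'$ to one side of $\sigma$, which we call positive. Choose a collar $V\subset M\setminus C_{<N_1+b}$ of a short arc of $C_b$ through $y$, such that $f^b(V)$ is on the positive side. This choice does not depend on $\pi$. We claim that
\begin{equation}\label{eq:enclosed}
f^{m-a+b}(V)\subset G.
\end{equation}
Let $Y$ be a thin positive collar of an arc of $\sigma$ whose interior contains $f^a(\pi(0))$ and $f^b(y)$. The set $X=f^b(V)\cup Y$ is connected, and $f^{m-a}(X)$ meets $\ell_m$. It suffices to show that $f^{m-a}(X)$ misses $\ell_n$ for $n\in I\setminus\{m\}$.
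\begin{itemize}
\item If $n<m$, then $f^{m-a-n}(X)$ misses $Q\supset\om_n$, by Lemma \ref{lem:avoid}.
\item If $n>m$, then $f^{n-m+a-b}(\om_n)$ misses $Q\supset V$, by the same lemma. So the arc $f^{n-m+a}(\om_n)$ misses $f^b(V)$. It runs in $\Sigma\setminus C$ from $B^+$ to a point of $C_{m-a-1}$, and $m-a-1>0$. Its closure therefore misses $C$, and the arc misses $Y$ if $Y$ is thin enough.
\end{itemize}
This proves \eqref{eq:enclosed}.

By recurrence there are $x\in V$ and $T\ge N_1+b+g$, independent of $\pi$, with $f^T(x)\in V$. Put $j=T-(m-a+b)\ge g$. By \eqref{eq:enclosed}, $f^T(x)\in f^j(G)$. Join this point to $\beta\subset E_{<j}$ by a path in $M$. By Lemma \ref{lem:basic}(c), the path meets $f^j(\ell_n)$ for some $n\in I$. As $p\le j+n\le T+N_1$, we can take $N=T+N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
By Corollary \ref{cor:rungs}, there are nine rungs of distinct generations greater than $g$ that are eventually mapped into the same component $\sigma$ of $C$. Number them $c_1,\dots,c_9$ from $c$ to $c'$, and let $[c_i,c_j]$ be the closed part of $Q$ between two of them. Put
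\[
R_1=[c_1,c_2],\quad R_2=[c_3,c_4],\quad M=[c_4,c_6],\quad R_3=[c_6,c_7],\quad R_4=[c_8,c_9].
\]
The four sets $R_i$ are at mutual distance at least some $\delta>0$. A \emph{crossing} is a compact arc in some $R_i$ that joins its two bounding rungs.

Every crossing contains a path $\pi\in\mathcal A(L,L')$, where $L,L'$ are the lines of those rungs. This pair is admissible. Apply Lemma \ref{lem:return} with $y\in c_5$, and let $N$ be the largest of the four resulting bounds. For some $p\le n\le N$, a component of $f^n(\pi([0,1]))$ meets $M$. This component is a $(+)$-line, and it misses $\beta\cup\beta'\subset E_{<n}$. So it leaves $Q$ through $c$ or $c'$. It therefore contains crossings of both $R_1$ and $R_2$, or of both $R_3$ and $R_4$.

Thus every crossing has two compact subarcs which one iterate $f^n$, $1\le n\le N$, maps homeomorphically onto crossings of different rectangles. The earlier iterates of these subarcs lie in
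\[
\Omega=\bigcup_{0\le i<n\le N}f^i\big(Q\cap f^{-n}(Q)\big)\subset\Sigma\setminus C,
\]
which is compact by \eqref{eq:trap}.

Start from one crossing and repeat this construction. Each infinite binary sequence determines nested compact arcs, and hence a point whose forward orbit stays in $\Omega$. If two sequences differ among their first $m$ terms, the two orbits are $\delta$ apart at some time not exceeding $mN$. So $f$ has entropy at least $(\log2)/N$ on the compact set $\Lambda^+$ of points whose forward orbits stay in $\Omega$. It has the same entropy on the compact invariant set $\bigcap_{n\ge0}f^n(\Lambda^+)$.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By \eqref{eq:disjoint} and Proposition \ref{prop:section}, the return map of Section \ref{sec:asymptotic} satisfies the hypotheses of Theorem \ref{thm:abstract}. It is a $C^2$ diffeomorphism near the resulting compact invariant set. By Property III it has a horseshoe in $\Sigma\setminus(C\cup E)$. The orbits through it form a horseshoe in $\{H=-1\}$.
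\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:alpha} and \ref{thm:generic}]
A horseshoe lies in a compact part of a regular energy level, so it persists under $C^2$ small changes of the Hamiltonian near that part. Hence being chaotic is an open condition on $(\uh,\al)$. The rest follows from Theorem \ref{thm:criterion} and Proposition \ref{prop:rare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
Part (a) holds in any horseshoe. If $x(t)$ is a solution, so is $\kappa^{-2/(2+\al)}x(\kappa t)$ for $\kappa>0$. Different orbits of energy $-1$ are never related by this scaling, so (a) implies (b).

A continuous first integral is constant on the horseshoe and on its stable manifolds. These contain infinitely many local sheets accumulating on one of them. If the integral is analytic, it takes that constant value on every short analytic arc crossing these sheets, hence on an open set. The energy level is connected, which gives (c).
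\end{proof}

\section{Applications}\label{sec:application}

\subsection{Non-homogeneous potentials and the $N$-centre problem}
The horseshoe only depends on the leading term of the potential at the singularity.

\begin{cor}
Let $(\uh,\al)$ be chaotic. Let $V$ be $C^2$ on a punctured neighborhood of the origin, with
\[
|x|^{\al+j}\,|D^j(V-U)(x)|\to0\quad\text{as }x\to0,\qquad j=0,1,2.
\]
Then $\ddot x=\nabla V(x)$ has a collision-free horseshoe on every sufficiently negative energy level. In particular each such level carries infinitely many collision-free periodic solutions.
\end{cor}

\begin{proof}
Put $\varepsilon=|h|^{-1/\al}$. The substitution $x=\varepsilon y$ and a constant change of time turn the level $h$ into the level $-1$ of the potential $\varepsilon^\al V(\varepsilon y)$. As $h\to-\infty$, this potential converges to $U$ in $C^2$ on compact subsets of $\rr^2\setminus\{0\}$. So the horseshoe persists.
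\end{proof}

This applies to the anisotropic $N$-centre problem $V(x)=\sum_iU_i(x-c_i)$ as soon as one of the homogeneous potentials $U_i$ is chaotic. It complements \cite{BCT}, where collision-free symbolic dynamics is obtained at energies close to zero, with at least two centres and exponents above certain thresholds.

\subsection{Higher dimensions}
Let $U$ be a positive $(-\al)$-homogeneous $C^3$ potential on $\rr^d\setminus\{0\}$. Suppose it is invariant under a group of orthogonal maps whose fixed space is a plane. That plane is invariant under the motion, and our theorems apply to the restriction of $U$. For example, take a positive analytic angular profile in $\rr^3$ with a mirror plane on which it is not constant. For all but countably many $\al$, it has infinitely many collision-free periodic solutions at every negative energy.

\section{Appendix: results from plane topology and ergodic theory}

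Besides the Jordan and Schoenflies theorems, we used the following results.

\textbf{Property I. (Sierpi\'nski, see \cite{Ku})} A compact connected metric space is not the union of countably many pairwise disjoint closed sets of which at least two are non-empty.

\textbf{Property II. (Crossing, see \cite{Ne})} Suppose a compact subset of a rectangle misses two opposite sides and meets every path in the rectangle joining them. Then it contains a continuum joining the other two sides.

\textbf{Property III. (Katok \cite{Ka}, \cite[Theorem S.5.9]{KH})} Let $f$ be a $C^2$ diffeomorphism between open subsets of a surface, with positive topological entropy on a compact invariant set $\Lambda$. Then every neighborhood of $\Lambda$ contains a hyperbolic horseshoe.

The references state Property III for closed surfaces. The horseshoe is constructed near the support of an ergodic measure of positive entropy, which exists by the variational principle, and the construction uses $f$ only near that support.

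\end{document}
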